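\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\lo}{{\rm lo}}
\newcommand{\hi}{{\rm hi}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\im}{Im}
\newcommand{\pf}[1]{\medskip\noindent\textbf{Proof of #1.}}
\newcommand{\step}[1]{\smallskip\noindent\textit{#1}}
\newcommand{\fin}{\hfill$\square$\medskip}

\begin{document}
\title{\textbf{Global Well-Posedness and Unconditional Uniqueness in the Energy Space for the Pauli--Darwin and Pauli--Poisswell Systems}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove two results on the Pauli--Darwin and Pauli--Poisswell systems, which describe a spin-$\frac12$ charge in $\R^3$ moving in its own electric and magnetic fields. First, every weak solution of finite energy satisfies a Strichartz estimate with only a \emph{logarithmic} loss of derivatives. Second, both systems are globally well-posed in $H^s(\R^3)$ for all $s\ge1$ and data of any size, with uniqueness among \emph{all} finite-energy weak solutions. Strong solutions were previously known locally in time, for $s>3/2$.
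\end{abstract}

\section{Introduction}

The subject of this paper is the Cauchy problem for the system
\begin{equation}\label{PD}
\left\{\begin{array}{l}
i\partial_t u=-(\sigma\cdot\nabla_A)^2u+Vu,\\
-\Delta V=|u|^2,\\
-\Delta A=\Pi J,\qquad J=\im\langle\sigma u,(\sigma\cdot\nabla_A)u\rangle .
\end{array}\right.
\end{equation}
Here $(t,x)\in\R\times\R^3$, the spinor $u$ takes values in $\mathbb C^2$, the potentials $V$ and $A$ take values in $\R$ and $\R^3$, $\nabla_A=\nabla-iA$, and $\sigma=(\sigma_1,\sigma_2,\sigma_3)$ are the Pauli matrices. Their algebra gives
\[
-(\sigma\cdot\nabla_A)^2=-\nabla_A^2-\sigma\cdot\curl A,\qquad
J=\im\langle u,\nabla_Au\rangle+\tfrac12\curl\langle u,\sigma u\rangle .
\]
When $\Pi$ is the identity, \eqref{PD} is the \emph{Pauli--Poisswell} system of Masmoudi and Mauser \cite{MM}. When $\Pi$ is the projection onto divergence-free fields, it is the \emph{Pauli--Darwin} system. Both are semi-relativistic models, which keep the spin and the self-generated magnetic field but neglect radiation. The physical constants have been removed by rescaling.

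Two quantities are formally conserved, the charge and the energy:
\[
Q(u)=\int|u|^2dx,\qquad
E(u)=\int\Big(|(\sigma\cdot\nabla_A)u|^2+|\nabla A|^2+\tfrac12|\nabla V|^2\Big)dx .
\]
They control the $H^1$ norm of $u$, because
\begin{equation}\label{coer}
\|\nabla u\|_{L^2}\le E^{1/2}+\|A\|_{L^6}\|u\|_{L^3}
\le E^{1/2}+CE^{1/2}Q^{1/4}\|\nabla u\|_{L^2}^{1/2}.
\end{equation}
Thus $H^1$ is the natural phase space. The magnetic coupling is critical in $\dot H^{1/2}$, so scaling is no obstacle. The difficulty is the derivative in $A\cdot\nabla u$, where $A$ is large and decays only like $|x|^{-1}$.

The Cauchy theory for \eqref{PD} is due to Germain, Mauser and M\"oller \cite{GMM}. They constructed local strong solutions in $H^s$ for $s>3/2$, by energy estimates, and global weak solutions of finite energy, by compactness. To our knowledge it has remained open whether the strong solutions are global and whether the weak solutions are unique. For the Pauli--Poisson equation, in which $A$ is prescribed, see M\"oller \cite{Mo}. For the spinless Maxwell--Schr\"odinger system, Nakamura and Wada \cite{NW} obtained global strong solutions, and Bejenaru and Tataru \cite{BT} reached the energy space. Kieffer \cite{Ki} constructed global weak solutions of the Maxwell--Pauli equations. In these last three works $A$ solves a wave equation. The arguments of \cite{NW,BT} use its dispersion and do not cover \eqref{PD}.

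Here we answer both questions. We prove that \eqref{PD} is globally well-posed in $H^s$ for every $s\ge1$, without a smallness condition (Theorem \ref{main}). Uniqueness holds in $L^\infty_tH^1_x$, with no auxiliary norm and no energy inequality assumed. Consequently every finite-energy weak solution is continuous in $H^1$, conserves the energy, and keeps the Sobolev regularity of its initial datum.

Our argument has a parallel in the scheme by which Angulo, Matheus and Pilod \cite{AMP}, following Colliander, Holmer and Tzirakis \cite{CHT}, globalize solutions of a Schr\"odinger--Benjamin--Ono system. There a short wave meets a long wave that is too large to be a perturbation on a fixed time interval. One accepts very short time steps and counts them. Since the $L^2$ norm of the short wave is conserved, each step starts from the same size, and the losses add up instead of multiplying. Higher regularity follows from estimates that are linear in the top norm.

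We count time steps at each frequency $\lambda$. In this analogy, the short wave is the dyadic piece $u_\lambda$, and the long wave is the part of $A$ generated by much lower frequencies. The obvious number of steps is of order $\lambda$, as in the short-time Strichartz estimates of Burq, G\'erard and Tzvetkov \cite{BGT} and of Koch and Tzvetkov \cite{KT}. We reduce it to $O(\log^2\lambda)$, using only the local conservation of charge and the difference between the group velocities. This gives
\[
\|\nabla u_{\le K}\|_{L^4_tL^3_x}^2\le C\log K ,
\]
which is exactly the loss tolerated by Yudovich's uniqueness argument \cite{Yu} (used for the cubic Schr\"odinger equation in \cite{BGT}).

Three other tools are borrowed. Our bilinear estimate is an interaction identity of the kind used by Planchon and Vega \cite{PV} and by Ifrim and Tataru \cite{IT}. The passage from weighted $L^2$ bounds to Strichartz bounds follows Rodnianski and Schlag \cite{RS}. Our weights are a form of Tao's frequency envelopes \cite{Ta}. A related long-range magnetic interaction, in dimension two, was studied by Liu, Smith and Tataru \cite{LST}.

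Section 2 fixes the notation. Section 3 contains the estimates for finite-energy solutions, and Section 4 derives global well-posedness from them.

\section{Notation}

We write $a\lesssim b$ if $a\le Cb$. The constant may depend on a bound $M$ for the $H^1$ norms of the spinors involved and on the number $\gamma$ introduced below, but on nothing else. We write $\|\cdot\|_q$ for the norm of $L^q(\R^3)$, and $L^pL^q$ for $L^p(I;L^q(\R^3))$. We set $\dot H^1=\{g\in L^6:\nabla g\in L^2\}$. The product $\langle\cdot,\cdot\rangle$ is Hermitian, and antilinear in its first argument.

A \emph{finite-energy solution} on a compact interval $I$ is a distributional solution of \eqref{PD} with $u\in L^\infty(I;H^1)$ and $V,A\in L^\infty(I;\dot H^1)$. Its first equation reads
\begin{equation}\label{eqF}
(i\partial_t+\Delta)u=F:=2iA\cdot\nabla u+Uu,\qquad
U=i\dv A+|A|^2-\sigma\cdot\curl A+V .
\end{equation}

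The letters $\lambda,\mu,\nu,\nu',K$ denote elements of $\{1,2,4,\dots\}$. Fix a smooth radial $\varphi$, equal to $1$ for $|\xi|\le1$ and to $0$ for $|\xi|\ge2$. Let $g_{\le\lambda}=\varphi(D/\lambda)g$ and $g_{>\lambda}=g-g_{\le\lambda}$. Put $g_1=g_{\le1}$, and $g_\lambda=P_\lambda g=g_{\le\lambda}-g_{\le\lambda/2}$ for $\lambda\ge2$. With $e$ running over $\pm e_1,\pm e_2,\pm e_3$, we split
\[
P_\lambda=\sum_eP_{\lambda,e},\qquad P_{\lambda,e}=m_e(D/\lambda),
\]
where $m_e$ is smooth and supported in $\{\frac12\le|\xi|\le2,\ \xi\cdot e\ge\frac14\}$. The finite family of operators $P_{\lambda,e}$ and $\lambda^{-1}\partial_kP_{\lambda,e}$ is denoted by $\mathcal P_\lambda$.

Let $j(u,v)=\im\langle\sigma u,(\sigma\cdot\nabla)v\rangle$, so that $J=j(u,u)-|u|^2A$. Set $j_{\nu\nu}=j(u_\nu,u_\nu)$, and $j_{\nu\nu'}=j(u_\nu,u_{\nu'})+j(u_{\nu'},u_\nu)$ for $\nu'<\nu$. Writing $\nu'\simeq\nu$ for $\nu/8<\nu'\le\nu$, we have
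\begin{equation}\label{para}
j(u,u)=\sum_{\nu\ge8}j_\nu^\flat+\sum_{\nu'\simeq\nu}j_{\nu\nu'},\qquad
j_\nu^\flat=\sum_{\nu'\le\nu/8}j_{\nu\nu'} .
\end{equation}
Each $j_{\nu\nu'}$ has spectrum in $|\xi|\le4\nu$, and in $\nu/4\le|\xi|\le4\nu$ if $\nu'\le\nu/8$. Moreover $\|j^\flat_\nu\|_q\lesssim\nu\|u_\nu\|_q\|u_{\le\nu/8}\|_\infty$.

A \emph{weight} is a sequence with $\omega_1=1$ and $2\le\omega_{2\lambda}/\omega_\lambda\le\gamma$ for some $\gamma<\infty$. The sequence $\omega'_\lambda=\omega_\lambda/\lambda$ is then nondecreasing. We put $\|g\|_\omega^2=\sum_\lambda\omega_\lambda^2\|g_\lambda\|_2^2$, and define $\|g\|_{\omega'}$ in the same way.

Besides the Sobolev, Bernstein, Calder\'on--Zygmund and Littlewood--Paley inequalities, we use three classical facts. The first is a consequence of Hardy's inequality, and the second is a Strichartz estimate \cite{GV}:
\begin{equation}\label{hardy}
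\big\||x|^{-1}*|gh|\big\|_\infty\le2\|\nabla g\|_2\|h\|_2,
\end{equation}
\begin{equation}\label{str}
\|e^{it\Delta}g\|_{L^{8/3}(\R;L^4)}\lesssim\|g\|_2 .
\end{equation}
The third is the Christ--Kiselev lemma \cite{CK}: if an operator $h\mapsto\int k(t,s)h(s)\,ds$ is bounded from $L^p(I;X)$ to $L^r(I;Y)$ and $p<r$, then restricting the integral to $s<t$ increases its norm by at most a factor $C(p,r)$.

\section{Strichartz Estimates for Finite-Energy Solutions}

This section establishes the following theorem.

\begin{thm}\label{apriori}
Let $u$ be a finite-energy solution on $I$, with $|I|\le1$ and $\|u\|_{L^\infty H^1}\le M$. Then
\begin{equation}\label{ap1}
\|u\|_{L^{8/3}L^\infty}\lesssim1,\qquad
\|\nabla u_{\le K}\|_{L^4L^3}^2\lesssim\log K\quad(K\ge2).
\end{equation}
Moreover, for every weight $\omega$ and all $t,t_0\in I$,
\begin{equation}\label{ap2}
\|u(t)\|_\omega\lesssim1+\|u(t_0)\|_\omega .
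\end{equation}
\end{thm}

\subsection{Estimates at a fixed time}

\begin{lem}\label{fields}
Let $\|u\|_{H^1}\le M$. The last two equations of \eqref{PD} have unique solutions $V,A\in\dot H^1$, which depend smoothly on $u\in H^1$. They satisfy
\[
\|A\|_\infty+\|\nabla A\|_{L^2\cap L^3}+\|V\|_\infty+\|\nabla V\|_{L^2\cap L^\infty}+\|Uu\|_2+\|F\|_2\lesssim1 .
\]
Also $A=\mathcal K*J$, where the kernel $\mathcal K$ of $\Pi(-\Delta)^{-1}$ obeys $|\mathcal K(x)|\lesssim|x|^{-1}$.
\end{lem}

\pf{Lemma \ref{fields}} The equation for $A$ says that $A\in\Pi\dot H^1$ and
\begin{equation}\label{weak}
\int\nabla A:\nabla b+\int|u|^2A\cdot b=\int j(u,u)\cdot b\qquad\text{for all }b\in\Pi\dot H^1 .
\end{equation}
We have $|u|^2\in L^{3/2}$ and $j(u,u)\in L^{6/5}$, and both depend polynomially on $u$. The Lax--Milgram theorem gives existence, uniqueness, smooth dependence and $\|\nabla A\|_2\lesssim1$.

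It follows that $J$ is bounded in $L^1\cap L^{3/2}$. Hence $A=\mathcal K*J$, where $\mathcal K$ is the Newton or the Oseen kernel, and $\|\nabla A\|_3\lesssim\|\nabla^2A\|_{3/2}\lesssim1$. By \eqref{hardy}, $\|A\|_\infty\lesssim\|\nabla u\|_2(\|\nabla u\|_2+\|Au\|_2)\lesssim1$. The bounds for $V$ follow from the Hardy and Sobolev inequalities. Those for $Uu$ and $F$ follow from H\"older's inequality. \fin

In particular a finite-energy solution belongs to $W^{1,\infty}(I;H^{-1})\cap C(I;L^2)$, and $\|u(t)\|_{H^1}\le M$ for every $t\in I$.

Fix a dyadic $\lambda_0=\lambda_0(M)\ge2^{10}$ such that $\|A\|_\infty\le\lambda_0/32$. For $\lambda\ge\lambda_0$ and $P\in\mathcal P_\lambda$, the function $v=Pu$ solves
\begin{equation}\label{packet}
(i\partial_t+\Delta)v=2ia\cdot\nabla v+i(\dv a)v+f
\end{equation}
with $a=A$ and $f=2i[P,A]\cdot\nabla u+P(Uu)-i(\dv A)Pu$. Both $\|f\|_2$ and $\|(\dv A)v\|_2$ are bounded by a multiple of
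\[
d_\lambda=\sum_{P\in\mathcal P_\lambda}\Big(\|[P,A]\cdot\nabla u\|_2+\|P(Uu)\|_2+\big\||\nabla A|Pu\big\|_2\Big).
\]

\begin{lem}\label{source}
Let $\|u\|_{H^1}\le M$ and $\lambda\ge\lambda_0$.
\begin{itemize}
\item[(i)] $d_\lambda\lesssim1$.
\item[(ii)] $d_\lambda\lesssim\lambda^{-7/20}(1+\|u\|_{20})$.
\item[(iii)] Suppose that $\beta:=1+\sum_\nu\nu^{3/4}\|u_\nu\|_4$ is finite, and let $\omega$ be a weight with $\omega'$ bounded. Then, with a constant independent of $\sup\omega'$,
\[
\Big(\sum_{\lambda\ge\lambda_0}\omega_\lambda^2d_\lambda^2\Big)^{1/2}\lesssim\beta^2(1+\|u\|_\omega).
\]
\end{itemize}
\end{lem}

\pf{Lemma \ref{source}} Part (i) follows from Lemma \ref{fields}. For the other parts, note that $[P,A]$ has kernel $\lambda^3\check m(\lambda(x-y))(A(y)-A(x))$, with $\check m$ a Schwartz function. Therefore
\begin{equation}\label{comm}
\|[P,A]g\|_2\lesssim\lambda^{-\alpha}\,\sup_{x\ne y}\frac{|A(x)-A(y)|}{|x-y|^\alpha}\,\|g\|_2,\qquad0<\alpha\le1 .
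\end{equation}

\step{Part (ii).} Let $n=1+\|u\|_{20}$. Then $\|\nabla^2A\|_{20/11}\lesssim\|J\|_{20/11}\lesssim n$. Hence $\|\nabla A\|_{60/13}\lesssim n$, and $A$ is H\"older continuous of order $7/20$ with seminorm $\lesssim n$. With \eqref{comm} and Bernstein's inequality, this bounds the first and third terms of $d_\lambda$.

For the second term, $(|A|^2+V)u$ is bounded in $H^1$. A product $(\partial A)u$ has its gradient bounded by $Cn$ in $L^{60/43}$, since $\frac{11}{20}+\frac16=\frac{13}{60}+\frac12=\frac{43}{60}$. Bernstein's inequality gives $\|P(Uu)\|_2\lesssim\lambda^{-1+13/20}n$.

\step{Part (iii).} Put $X=1+\|u\|_\omega$ and $\rho=|u|^2$. We have $\|u\|_\infty\le\sum\|u_\nu\|_\infty\lesssim\beta$. For $\mu\ge2$, \eqref{para} gives
\[
\|\nabla A_\mu\|_\infty\lesssim\mu^{-1}\|J_\mu\|_\infty\lesssim
\beta\!\!\sum_{\mu/8\le\nu\le8\mu}\!\!\|u_\nu\|_\infty
+\mu^{1/2}\!\!\sum_{\nu'\simeq\nu,\ \nu\ge\mu/8}\!\!\nu\|u_\nu\|_4\|u_{\nu'}\|_4+\mu^{-1}\beta^2 .
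\]
Summing over $\mu$, and using $\|\nabla A\|_2\lesssim1$ for $\mu=1$, we get
\begin{equation}\label{lip}
\|\nabla A\|_\infty\lesssim\beta^2 .
\end{equation}

Next, write $gh=\sum_\nu g_{\le\nu}h_\nu+\sum_{\nu\ge2}g_\nu h_{\le\nu/2}$. The $\nu$-th terms have spectrum in $|\xi|\le4\nu$, and $\omega_\lambda\lesssim(\lambda/\nu)\omega_\nu$ for $\lambda\lesssim\nu$. Schur's test yields
\begin{equation}\label{prod}
\|gh\|_\omega\lesssim\|g\|_\infty\|h\|_\omega+\|h\|_\infty\|\nabla g\|_{\omega'} .
\end{equation}
In particular $\|\rho\|_\omega\lesssim\beta X$. We claim that also
\begin{equation}\label{Jw}
\|J\|_{\omega'}\lesssim\beta X .
\end{equation}
The terms $j^\flat_\nu$ are almost orthogonal and contribute $\lesssim\|u\|_\infty\|u\|_\omega$. For $\nu'\simeq\nu$ we have $\|j_{\nu\nu'}\|_{\omega'}\lesssim\omega_\nu\|u_\nu\|_2\|u_{\nu'}\|_\infty$, and these bounds sum to $\lesssim\beta X$. For $\rho A$ we use the above splitting of a product, together with $\|\rho_{\le\nu/2}\|_\infty\lesssim\nu\|\rho\|_3\lesssim\nu$ and $\|A_\nu\|_2\lesssim\nu^{-2}\|J_\nu\|_2$ for $\nu\ge2$. This gives
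\[
\|\rho A\|_{\omega'}\lesssim\sum_\nu\omega'_\nu\|\rho_\nu\|_2+\sum_\nu\nu^{-1}\omega'_\nu\|J_\nu\|_2
\lesssim\beta X+C_R\|J\|_2+R^{-1}\|J\|_{\omega'}
\]
for any $R\ge1$, where $C_R$ depends only on $R$ and $\gamma$. Now $\|J\|_2\lesssim\beta$, and $\|J\|_{\omega'}$ is finite because $\omega'$ is bounded. Taking $R$ large proves \eqref{Jw}.

It follows that $\nabla^2A$, $\nabla A$ and $\nabla V$ are $\lesssim\beta X$ in the norm $\|\cdot\|_{\omega'}$. Applying \eqref{prod} with $g=\partial A$, with $g=V$, and twice with $g=A$, we obtain $\|Uu\|_\omega\lesssim\beta^2X$. This handles the second term of $d_\lambda$, and \eqref{lip} handles the third.

For the first term, let $\tilde u_\lambda=u_{\le4\lambda}-u_{\le\lambda/8}$. By the support properties,
\[
[P,A]\cdot\nabla u=[P,A_{\le\lambda/16}]\cdot\nabla\tilde u_\lambda-A_{>\lambda/16}\cdot\nabla Pu
+\sum_{\nu\ge\lambda/8}P(A_\nu\cdot\nabla u_{\le32\nu}).
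\]
By \eqref{comm} and \eqref{lip}, its $L^2$ norm is
$\lesssim\beta^2\|\tilde u_\lambda\|_2+\beta\sum_{\nu\ge\lambda/8}\nu^{-1}\|J_\nu\|_2$.
Schur's test and \eqref{Jw} finish the proof. \fin

\subsection{Bilinear estimates}

Let $u$ be as in Theorem \ref{apriori} and let $\lambda\ge\lambda_0$. We split $A$ according to the frequencies of $u$ that generate it:
\[
u^\lo=u_{\le\lambda/64},\qquad
A^\lo=\mathcal K*\big(j(u^\lo,u^\lo)-|u^\lo|^2A\big),\qquad A^\hi=A-A^\lo .
\]
Both parts are bounded uniformly in $\lambda$, by \eqref{hardy}.

By a \emph{packet} we mean a Lipschitz map $v:I\to L^2$ that has spectrum in $\{|\xi|\le4\lambda,\ \xi\cdot e\ge\lambda/8\}$ for some $e$ and solves \eqref{packet} with $a=A$ or $a=0$. Its size is
\[
[v]^2=\|v\|_{L^\infty L^2}^2+\int_I\|v\|_2\|f\|_2\,dt .
\]
The magnetic term does not enter $[v]$. It appears only as a flux in the local conservation of charge,
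\begin{equation}\label{flux}
\partial_t|v|^2+2\dv\big(\im\langle v,\nabla v\rangle-a|v|^2\big)=2\im\langle v,f\rangle .
\end{equation}

\begin{prop}\label{local}
Every packet satisfies
\[
\int_I\int_{\R^3}|A^\lo||v|^2\,dx\,dt\lesssim\frac{\log\lambda}{\lambda}[v]^2 .
\]
\end{prop}

The six directions $e$ are treated alike, so we take $e=e_1$. Write $x=(x_1,x')$ and $|g|_*(x_1)=\|g(x_1,\cdot)\|_{L^2(\R^2)}$. Define
\[
r_\nu=|u_\nu|_*+\nu^{-1}|\nabla u_\nu|_*,\qquad
c_\nu^2=\nu^{-1}+\nu^2\|u_\nu\|_{L^2L^2}^2+\|F_\nu\|_{L^2L^2}^2 .
\]
Lemma \ref{fields} gives $\sum c_\nu^2\lesssim1$. The proposition rests on the following lemma.

\begin{lem}\label{bil}
For every packet $v$ with $e=e_1$, every $\nu\le\lambda/64$ and every $z\in\R$,
\[
\int_I\int_\R|v|_*^2(t,x_1)\,r_\nu^2(t,x_1-z)\,dx_1dt\lesssim\frac{c_\nu^2}{\lambda\nu}[v]^2 .
\]
\end{lem}

\pf{Lemma \ref{bil}} Let $\phi$ be a translate of $u_\nu$ or of $\nu^{-1}\partial_ku_\nu$, and let $g=(i\partial_t+\Delta)\phi$. Then $\phi$ has spectrum in $|\xi|\le\lambda/32$, and
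\begin{equation}\label{slow}
\|\phi\|_{L^\infty L^2}^2+\int_I\|\phi\|_2\|g\|_2\,dt
\lesssim\nu^{-2}+\|u_\nu\|_{L^2L^2}\|F_\nu\|_{L^2L^2}\lesssim\nu^{-1}c_\nu^2 .
\end{equation}
Consider
\[
\mathcal M(t)=\iint_{x_1>y_1}|v(t,x)|^2|\phi(t,y)|^2dx\,dy,\qquad
\Psi(t,x_1,x',y')=v(t,x_1,x')\otimes\overline{\phi(t,x_1,y')} .
\]
Note that
$\im\langle\Psi,\partial_1\Psi\rangle=|\phi|^2\im\langle v,\partial_1v\rangle-|v|^2\im\langle\phi,\partial_1\phi\rangle$.
We differentiate $\mathcal M$ using \eqref{flux} for $v$, and the same identity with $a=0$ and source $g$ for $\phi$. This gives
\begin{align*}
\mathcal M'\ge{}&2\int_{\R^5}\im\langle\Psi,\partial_1\Psi\rangle-2\|a\|_\infty\|\Psi\|_{L^2(\R^5)}^2\\
&-2\|v\|_2\|f\|_2\|\phi\|_2^2-2\|v\|_2^2\|\phi\|_2\|g\|_2 .
\end{align*}
The $x_1$-spectrum of $\Psi$ lies in $\xi_1\ge\lambda/8-\lambda/32$, and $\|a\|_\infty\le\lambda/32$. By Plancherel's theorem, the first line is at least $\frac\lambda8\|\Psi\|^2_{L^2(\R^5)}$. Finally, $\|\Psi\|_{L^2(\R^5)}^2=\int|v|_*^2|\phi|_*^2dx_1$ and $0\le\mathcal M\le\|v\|_2^2\|\phi\|_2^2$. Integrating over $I$ and using \eqref{slow} proves the lemma. \fin

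\pf{Proposition \ref{local}} All sums below are over $\nu'\le\nu\le\lambda/64$. Put $R_\nu=|u_\nu|+\nu^{-1}|\nabla u_\nu|$, so that $|j_{\nu\nu'}|\lesssim\nu R_\nu R_{\nu'}$. We first bound $\sup_{x'}|A^\lo|$.

\step{Estimate for $\nu'\le\nu/8$.} Here $\mathcal K$ acts on $j_{\nu\nu'}$ as convolution with $\nu k(\nu\,\cdot)$, for a fixed Schwartz function $k$. We have $|\nu k(\nu\,\cdot)|_*(z)\lesssim(1+\nu|z|)^{-2}$. Bernstein's inequality in $x'$ gives $|j_{\nu\nu'}|_*\lesssim\nu\nu'r_\nu r_{\nu'}$. Hence
\[
\sup_{x'}|\mathcal K*j_{\nu\nu'}|(x_1)\lesssim\nu'\int_\R\frac{\nu}{(1+\nu|z|)^2}(r_\nu r_{\nu'})(x_1-z)\,dz .
\]

\step{Estimate for the remaining terms.} They are bounded by $C|x|^{-1}*G$, where
\[
G=\sum_{\nu'\simeq\nu}\nu R_\nu R_{\nu'}+|u^\lo|^2 .
\]
This function satisfies
\[
\|G\|_1\lesssim1,\qquad\|G\|_\infty\lesssim\lambda^2,\qquad
\int G\,dx'\lesssim\sum_{\nu'\le\nu}\nu'r_\nu r_{\nu'} .
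\]
The parts of the kernel $|x|^{-1}$ with $|x|\le\lambda^{-2}$ or $|x|\ge\lambda$ therefore contribute $\lesssim\lambda^{-1}$. In the intermediate region, $|x|^{-1}\le2(|x_1|+\lambda^{-2})^{-1}\mathbf 1_{|x_1|\le\lambda}$.

\smallskip
Together, the two estimates give
\[
\sup_{x'}|A^\lo|\lesssim\lambda^{-1}+\sum_{\nu'\le\nu}\nu'\,k_\nu*(r_\nu r_{\nu'}),\qquad
k_\nu(z)=\frac{\nu}{(1+\nu|z|)^2}+\frac{\mathbf 1_{|z|\le\lambda}}{|z|+\lambda^{-2}},
\]
and $\|k_\nu\|_{L^1(\R)}\lesssim\log\lambda$. We multiply by $|v|_*^2$ and integrate. For each $z$ we apply the Cauchy--Schwarz inequality and Lemma \ref{bil}. The result is
\[
\int_I\int|A^\lo||v|^2\lesssim\frac{[v]^2}{\lambda}\Big(1+\log\lambda\sum_{\nu'\le\nu}\Big(\frac{\nu'}{\nu}\Big)^{1/2}c_\nu c_{\nu'}\Big).
\]
The last sum is $\lesssim\sum c_\nu^2\lesssim1$. \fin

To estimate $A^\hi$ we introduce
\[
h_\lambda=\lambda\|A^\hi\|_{L^1L^\infty},\qquad Y_\nu=\|\nu u_\nu\|_{L^{8/3}L^4}^{8/3}.
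\]

\begin{lem}\label{high}
We have $h_\lambda\lesssim\lambda$. If $\|u\|_{L^2L^{20}}\lesssim1$, then also
\[
h_\lambda\lesssim1+\sum_{\nu\ge\lambda/128}\frac\lambda\nu\,Y_\nu^{1/2}.
\]
\end{lem}

\pf{Lemma \ref{high}} The first bound holds because $A^\hi$ is bounded. For the second, write
\[
A^\hi=\sum_{\nu\ge\lambda/32}\mathcal K*\Big(j^\flat_\nu+\sum_{\nu'\simeq\nu}j_{\nu\nu'}\Big)-\mathcal K*\big((|u|^2-|u^\lo|^2)A\big).
\]
By \eqref{hardy}, the last term is $\lesssim\|u-u^\lo\|_2\lesssim\lambda^{-1}$ in $L^\infty$. Let $\eta_\nu=\nu\|u_\nu\|_4$. Bernstein's inequality gives
\[
\|\mathcal K*j_\nu^\flat\|_\infty\lesssim\nu^{-1}\|u_\nu\|_\infty\|u_{\le\nu/8}\|_\infty\lesssim\nu^{-1}\eta_\nu\|u\|_{20}.
\]
The time integral of this is $\lesssim\nu^{-1}Y_\nu^{3/8}\le\nu^{-1}(1+Y_\nu^{1/2})$.

Cutting the kernel at $|x|=R$ and optimizing in $R$ shows that $\|\mathcal K*g\|_\infty\lesssim\|g\|_2^{2/3}\|g\|_1^{1/3}$. For $\nu'\simeq\nu$ we have $\|j_{\nu\nu'}\|_2\lesssim\nu^{-1}\eta_\nu\eta_{\nu'}$ and $\|j_{\nu\nu'}\|_1\lesssim\nu^{-1}$. Hence
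\[
\|\mathcal K*j_{\nu\nu'}\|_{L^1L^\infty}\lesssim\nu^{-1}\int_I(\eta_\nu\eta_{\nu'})^{2/3}dt\lesssim\nu^{-1}\big(Y_\nu^{1/2}+Y_{\nu'}^{1/2}\big).
\]
Summing these bounds proves the lemma. \fin

\subsection{Counting the time steps}

Set $D_\lambda=\int_Id_\lambda\,dt$.

\begin{prop}\label{count}
Let $\lambda\ge\lambda_0$, and let $b>0$ satisfy $\|Pu\|_{L^\infty L^2}\le b$ for all $P\in\mathcal P_\lambda$. Then
\[
\|u_\lambda\|_{L^{8/3}L^4}^{8/3}\lesssim b^{8/3}\Big(h_\lambda+\Big(1+\frac{D_\lambda}{b}\Big)\log^2\lambda\Big).
\]
\end{prop}

\pf{Proposition \ref{count}} It suffices to bound $v=P_{\lambda,e}u$. Let $\ell=\log\lambda$. Choose a multiplier $\tilde P$ with values in $[0,1]$, equal to $1$ on the support of the symbol of $P_{\lambda,e}$, and supported in $\{|\xi|\le4\lambda,\ \xi\cdot e\ge\lambda/8\}$.

The free waves $e^{it\Delta}\tilde Pg$ are packets with $f=0$. So Proposition \ref{local} gives
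\[
\big\||A^\lo|^{1/2}e^{it\Delta}\tilde Pg\big\|_{L^2L^2}\lesssim(\ell/\lambda)^{1/2}\|g\|_2 .
\]
We combine the dual of this bound with \eqref{str} and with the Christ--Kiselev lemma, which applies since $2<8/3$. On any interval $I'=[t_1,t_2]\subset I$ we obtain
\begin{equation}\label{duh}
\Big\|\int_{t_1}^te^{i(t-s)\Delta}\tilde P\big(|A^\lo|^{1/2}H\big)ds\Big\|_{L^{8/3}(I';L^4)}
\lesssim(\ell/\lambda)^{1/2}\|H\|_{L^2(I';L^2)} .
\end{equation}
Now apply $\tilde P$ to \eqref{packet} and use Duhamel's formula. We treat $A^\lo\cdot\nabla v$ by \eqref{duh}, and the other terms by \eqref{str} and Minkowski's inequality:
\begin{equation}\label{one}
\|v\|_{L^{8/3}(I';L^4)}\lesssim b+\Big(\frac\ell\lambda\int_{I'}\int|A^\lo||\nabla v|^2\Big)^{1/2}
+\int_{I'}\big(\lambda b\|A^\hi\|_\infty+d_\lambda\big)dt .
\end{equation}
The first term is $b$ on every subinterval, so no loss is carried from one step to the next.

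Define
\[
p(t)=\frac{\ell}{\lambda b^2}\int|A^\lo||\nabla v|^2dx+\lambda\|A^\hi\|_\infty+\frac{d_\lambda}{b} .
\]
The functions $\lambda^{-1}\partial_kv$ are packets, with $[\lambda^{-1}\partial_kv]^2\lesssim b^2+bD_\lambda$. Proposition \ref{local} therefore gives
\[
\int_Ip\,dt\lesssim h_\lambda+(1+D_\lambda/b)\,\ell^2 .
\]
Divide $I$ into at most $1+\int_Ip$ intervals, on each of which $\int p\le1$. On each of them the right side of \eqref{one} is $\lesssim b$. Adding the $\frac83$-th powers proves the proposition. \fin

\pf{Theorem \ref{apriori}} For $\lambda<\lambda_0$, Bernstein's inequality gives $Y_\lambda\lesssim1$. For $\lambda\ge\lambda_0$, Proposition \ref{count} with $b=C/\lambda$ gives
\begin{equation}\label{rec}
Y_\lambda\lesssim h_\lambda+(1+\lambda D_\lambda)\log^2\lambda .
\end{equation}
We use this inequality three times.

\step{First pass.} We know that $h_\lambda\lesssim\lambda$ and $D_\lambda\lesssim1$. Thus $Y_\lambda\lesssim\lambda\log^2\lambda$, and
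\[
\|u_\lambda\|_{L^{8/3}L^{20}}\lesssim\lambda^{3/5-1}Y_\lambda^{3/8}\lesssim\lambda^{-1/40}\log^{3/4}\lambda .
\]
Summation gives $\|u\|_{L^{8/3}L^{20}}\lesssim1$.

\step{Second pass.} Lemma \ref{high} now gives $h_\lambda\lesssim\lambda^{1/2}\log\lambda$, and Lemma \ref{source}(ii) gives $\lambda D_\lambda\lesssim\lambda^{13/20}$. Thus $Y_\lambda\lesssim\lambda^{13/20}\log^2\lambda$, and
\[
\lambda^{3/4}\|u_\lambda\|_{L^{8/3}L^4}=\lambda^{-1/4}Y_\lambda^{3/8}\lesssim\lambda^{-1/160}\log^{3/4}\lambda .
\]
Hence $\|\beta\|_{L^{8/3}(I)}\lesssim1$, with $\beta$ as in Lemma \ref{source}. This implies the first bound in \eqref{ap1}.

\step{Proof of \eqref{ap2}.} For $\lambda\ge\lambda_0$, the function $u_\lambda=\sum_eP_{\lambda,e}u$ solves \eqref{packet} with $\|f\|_2\lesssim d_\lambda$. Integrating \eqref{flux} gives
\[
\|u_\lambda(t)\|_2\le\|u_\lambda(t_0)\|_2+C\Big|\int_{t_0}^td_\lambda\,ds\Big| .
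\]
For $\lambda<\lambda_0$ the same holds with $d_\lambda$ replaced by $\|F\|_2\lesssim1$. If $\omega'$ is bounded, then $X=1+\|u\|_\omega$ is bounded on $I$. Minkowski's inequality and Lemma \ref{source}(iii) give
\[
X(t)\le X(t_0)+C\Big|\int_{t_0}^t\beta^2X\,ds\Big| ,
\]
and Gronwall's lemma yields \eqref{ap2}. For a general weight, apply this to the weights $\lambda\,\omega'_{\min(\lambda,K)}$ and let $K\to\infty$.

\step{Third pass.} Lemma \ref{source}(iii) with $\omega_\lambda=\lambda$, and Minkowski's inequality, give $\sum_{\lambda\ge\lambda_0}\lambda^2D_\lambda^2\lesssim1$. By \eqref{flux}, $\|Pu\|_{L^\infty L^2}\le\|Pu(t_0)\|_2+CD_\lambda$ for $P\in\mathcal P_\lambda$. Therefore
\begin{equation}\label{bl}
b_\lambda:=D_\lambda+\max_{P\in\mathcal P_\lambda}\|Pu\|_{L^\infty L^2}
\quad\text{satisfies}\quad\sum_{\lambda\ge\lambda_0}\lambda^2b_\lambda^2\lesssim1 .
\end{equation}
Now \eqref{rec} and Lemma \ref{high} give
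\[
Y_\lambda\lesssim\log^2\lambda+\sum_{\nu\ge\lambda/128}\frac\lambda\nu Y_\nu^{1/2},\qquad\lambda\ge\lambda_0 .
\]
For $\varepsilon>0$, let $\theta_\lambda=\log^2(2\lambda)+\varepsilon\lambda$ and $Z=\sup_\lambda Y_\lambda/\theta_\lambda$. The second pass shows that $Z$ is finite. Uniformly in $\varepsilon$,
\[
\sum_{\nu\ge\lambda/128}\frac\lambda\nu\theta_\nu^{1/2}\lesssim\theta_\lambda^{1/2}\lesssim\theta_\lambda .
\]
Hence $Z\lesssim1+Z^{1/2}$, so $Z\lesssim1$. Letting $\varepsilon\to0$ gives $Y_\lambda\lesssim\log^2(2\lambda)$. Lemma \ref{high} then gives $h_\lambda\lesssim\log\lambda$.

\step{Conclusion.} We apply Proposition \ref{count} with $b=b_\lambda$ (if $b_\lambda=0$, then $u_\lambda=0$). Since $\|g\|_3^4\le\|g\|_4^{8/3}\|g\|_2^{4/3}$, we find
\[
\|u_\lambda\|_{L^4L^3}^4\lesssim b_\lambda^4\log^2\lambda,\qquad\lambda\ge\lambda_0 .
\]
The Littlewood--Paley inequality and \eqref{bl} give
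\[
\|\nabla u_{\le K}\|_{L^4L^3}^2\lesssim\sum_{\lambda\le2K}\lambda^2\|u_\lambda\|_{L^4L^3}^2\lesssim\log K .
\]
This is the second bound in \eqref{ap1}. \fin

\section{Global Well-Posedness of the Pauli--Darwin and Pauli--Poisswell Systems}

We can now state the main result. It holds for both choices of $\Pi$.

\begin{thm}\label{main}
Let $s\ge1$ and $u_0\in H^s(\R^3;\mathbb C^2)$.
\begin{itemize}
\item[(i)] System \eqref{PD} has a solution $u\in C(\R;H^s)$ with $u(0)=u_0$. It conserves $Q$ and $E$.
\item[(ii)] Every finite-energy solution on an interval containing $0$, with initial datum $u_0$, coincides with $u$.
\item[(iii)] For every $T>0$, the map $u_0\mapsto u$ is continuous from $H^s$ to $C([-T,T];H^s)$.
\item[(iv)] $\|u(t)\|_{H^s}\le Ce^{C|t|}(1+\|u_0\|_{H^s})$, where $C$ depends only on $s$ and on a bound for $\|u_0\|_{H^1}$.
\end{itemize}
\end{thm}

The proof requires a stability estimate and an existence statement. The latter is essentially the weak existence result of \cite{GMM}, and we include a short proof of the form we need.

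\begin{prop}\label{stab}
There is $\tau=\tau(M)>0$ with the following property. If $u,\tilde u$ are finite-energy solutions on an interval $I$ with $|I|\le\tau$, both bounded by $M$ in $L^\infty H^1$, then
\[
\|u(t)-\tilde u(t)\|_2\lesssim\|u(t_0)-\tilde u(t_0)\|_2^{1/2},\qquad t,t_0\in I .
\]
\end{prop}

\begin{lem}\label{exist}
For each $u_0\in H^1$ there is a solution $u\in L^\infty(\R;H^1)$ with $u(0)=u_0$, such that $Q(u(t))\le Q(u_0)$ and $E(u(t))\le E(u_0)$ for all $t\in\R$.
\end{lem}

\pf{Proposition \ref{stab}} Let $w=u-\tilde u$ and $a=A-\tilde A$. For $K\ge2$ put
\[
m_K=1+\sum_{z\in\{u,\tilde u\}}\big(\|z\|_\infty+\|\nabla z_{\le K}\|_3\big),\qquad
\delta=m_K\|w\|_2+K^{-1/2}.
\]
We claim that, for $g\in\dot H^1$ and $z\in\{u,\tilde u\}$, componentwise,
\begin{equation}\label{tri}
\Big|\int g\,\bar w\,\partial_kz\,dx\Big|\lesssim\|\nabla g\|_2\,\delta .
\end{equation}
The part $z_{\le K}$ contributes at most $\|g\|_6\|w\|_2\|\nabla z_{\le K}\|_3$. After an integration by parts, the part $z_{>K}$ contributes at most
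\[
\big(\|\nabla g\|_2\|w\|_6+\|g\|_6\|\nabla w\|_2\big)\|z_{>K}\|_3\lesssim\|\nabla g\|_2K^{-1/2}.
\]
This proves \eqref{tri}.

Subtracting the two equations \eqref{weak} and testing with $a$, we get
\[
\|\nabla a\|_2^2+\int|u|^2|a|^2=\int a\cdot\big(j(w,u)+j(\tilde u,w)\big)-\int(|u|^2-|\tilde u|^2)\tilde A\cdot a .
\]
In the term with $j(\tilde u,w)$ we move the derivative off $w$. Every resulting term is then either of the form \eqref{tri} or bounded by $C\|\nabla a\|_2(1+\|\tilde u\|_\infty)\|w\|_2$. Hence $\|\nabla a\|_2\lesssim\delta$.

By \eqref{hardy}, $\|V-\tilde V\|_\infty\lesssim\|w\|_2$. Thus $|U-\tilde U|\lesssim|\nabla a|+|a|+\|w\|_2$. The operator $-(\sigma\cdot\nabla_A)^2+V$ is symmetric from $H^1$ to $H^{-1}$, and $w\in L^\infty H^1\cap W^{1,\infty}H^{-1}$. Therefore
\[
\frac d{dt}\|w\|_2^2=2\im\int\big\langle w,\,2ia\cdot\nabla\tilde u+(U-\tilde U)\tilde u\big\rangle dx .
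\]
Using \eqref{tri} again, we obtain
\[
\Big|\frac d{dt}\|w\|_2^2\Big|\lesssim\|\nabla a\|_2\,\delta+\|w\|_2^2\lesssim m_K^2\|w\|_2^2+K^{-1}.
\]

For $\tau\le1$, H\"older's inequality and \eqref{ap1} give $\int_Im_K^2dt\lesssim\tau^{1/4}\log K$. If $\tau=\tau(M)$ is small enough, Gronwall's lemma gives
\[
\|w(t)\|_2^2\le K^{1/2}\big(\|w(t_0)\|_2^2+CK^{-1}\big)\qquad\text{for all }K\ge2 .
\]
If $w(t_0)=0$, let $K\to\infty$. Otherwise choose $K$ comparable to $2+\|w(t_0)\|_2^{-2}$. \fin

\pf{Lemma \ref{exist}} By Lemma \ref{fields}, $F=F(u)$ is a smooth map from $H^1$ to $H^{-1}$, and $E$ is smooth on $H^1$. Equation \eqref{weak} says that the energy is stationary with respect to $A$. Consequently
\[
E'(u)h=2\,{\rm Re}\int\langle h,-\Delta u+F(u)\rangle\,dx .
\]
Let $S_n$ be the sharp Fourier cutoff to $|\xi|\le n$. The problem
\[
i\partial_tu^n=S_n\big(-\Delta u^n+F(u^n)\big),\qquad u^n(0)=S_nu_0,
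\]
is an ordinary differential equation in $S_nL^2$, and it conserves $Q$ and $E$. By \eqref{coer} its solutions are global, and they are bounded in $L^\infty(\R;H^1)\cap W^{1,\infty}(\R;H^{-1})$. Along a subsequence, $u^n(t)\rightharpoonup u(t)$ in $H^1$ for every $t$.

Fix $t$. By Rellich's theorem, any weak limit of $A^n(t)$ in $\dot H^1$ solves \eqref{weak} for $u(t)$. Hence $A^n(t)\rightharpoonup A(t)$, and likewise $V^n(t)\rightharpoonup V(t)$. Rellich's theorem and Lemma \ref{fields} then give $F(u^n(t))\rightharpoonup F(u(t))$ in $L^2$, with a uniform bound.

Dominated convergence in the time-integrated equation shows that $u$ is a solution. The two inequalities follow from weak lower semicontinuity and from $S_nu_0\to u_0$ in $H^1$. \fin

\pf{Theorem \ref{main}}

\step{Existence, uniqueness and conservation.} Lemma \ref{exist} provides a global solution $u$. Proposition \ref{stab}, applied on consecutive intervals, proves (ii).

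Now apply Lemma \ref{exist} with initial time $t$ and datum $u(t)$. By uniqueness it produces the same solution, so $E(u_0)\le E(u(t))$ and $Q(u_0)\le Q(u(t))$. Hence both quantities are conserved. By \eqref{coer}, $\sup_t\|u(t)\|_{H^1}\le M$, where $M$ depends only on a bound for $\|u_0\|_{H^1}$.

\step{Growth of the $H^s$ norm.} The constants in Theorem \ref{apriori} are thus the same on every unit interval. Iterating \eqref{ap2} with $\omega_\lambda=\lambda^s$ gives (iv).

\step{Continuity.} Let $u_0^n\to u_0$ in $H^s$, and let $\mathcal C$ be the compact set consisting of this sequence and its limit. Choose dyadic numbers $1<\lambda_1<\lambda_2<\cdots$ such that
\[
\sup_{g\in\mathcal C}\sum_{\lambda\ge\lambda_k}\lambda^{2s}\|g_\lambda\|_2^2\le8^{-k}.
\]
Set $\omega_\lambda=\lambda^s$ for $\lambda<\lambda_1$, and $\omega_\lambda=2^k\lambda^s$ for $\lambda_k\le\lambda<\lambda_{k+1}$. This is a weight with $\gamma=2^{s+1}$, and $\|\cdot\|_\omega$ is bounded on $\mathcal C$.

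By \eqref{ap2}, the corresponding solutions are bounded in $\|\cdot\|_\omega$, uniformly in $n$ and in $|t|\le T$. Since $\omega_\lambda/\lambda^s\to\infty$, their high-frequency tails are uniformly small in $H^s$. These solutions are continuous in $L^2$, and by Proposition \ref{stab} they converge in $C([-T,T];L^2)$. Hence they are continuous in $H^s$ and converge in $C([-T,T];H^s)$. This proves (iii) and completes the proof of (i). \fin

\noindent\textbf{Remark 4.1.} The spin matrices played no role in the estimates. Replacing $\sigma\cdot\nabla_A$ by $\nabla_A$, and $j(u,v)$ by $\im(\bar u\nabla v)$, the same proof gives Theorem \ref{main} for the spinless Schr\"odinger--Darwin and Schr\"odinger--Poisswell systems.

\medskip
\noindent\textbf{Remark 4.2.} We do not treat the range $\frac12\le s<1$, and we do not claim that the logarithm in \eqref{ap1} is necessary.

\end{document}
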